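# A shortest-path proof of Richthammer's displacement bound for hard disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richthammer proved that hard disks near the centre of a box of side $2n$ can be shifted by a distance of order $\sqrt{\log n}$ at bounded cost in probability. We give a short proof of his theorem, with the same hypotheses and constants. Each disk is shifted by its weighted shortest-path distance to the outside of the box, where only the gaps between disks count. This formula replaces the recursive constructions of the transformation and of its inverse. It also gives an almost sure bound on the Jacobians, in place of a bound in expectation.

## 1. The theorem

Write $|\cdot|$ for the Euclidean norm, $e_1=(1,0)$, $\Lambda_r=[-r,r]^2$ and $\Lambda=\Lambda_n$. Let $\mathcal X$ be the space of locally finite subsets of $\mathbb R^2$, with the $\sigma$-algebra generated by the counting variables, and put $X_A=X\cap A$. Let $\mathcal X^h$ be the set of configurations in which any two distinct points are at distance $>1$.

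The hard disk measure $\mu=\mu_n^z(\cdot\,|\,Y)$, with activity $z>0$ and boundary condition $Y\in\mathcal X^h$, is the probability measure given by

$$
\int f\,d\mu=\frac1Z\sum_{m\ge0}\frac{z^m}{m!}\int_{\Lambda^m}(f\mathbf 1_{\mathcal X^h})\big(\{x_1,\dots,x_m\}\cup Y_{\Lambda^c}\big)\,dx_1\cdots dx_m. \tag{1.1}
$$

**Theorem.** *Let $z>0$, $\epsilon=\min\{\frac1{48z},\frac14\}$, $\delta\in(0,\frac12]$ and $n\ge200$. There are measurable maps $T^\pm:\mathcal X\to\mathcal X$ of the form*

$$
T^\pm(X)=\{x\pm t_X(x)e_1:x\in X\},\qquad t_X:\mathbb R^2\to[0,\infty),
$$

*a measurable set $G\subset\mathcal X$, and measurable functions $\varphi^\pm:\mathcal X\to[0,\infty)$, such that the following hold for every boundary condition $Y\in\mathcal X^h$.*

1. *$t_X(x)=0$ for all $X\in\mathcal X$ and $x\notin\Lambda$.*
2. *$t_X(x)=\delta\epsilon\sqrt{\log n}$ for all $X\in G$ and $x\in X_{\Lambda_{\sqrt n}}$.*
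3. *$|t_X(x)-t_X(y)|\le\delta|x-y|$ for all $X\in\mathcal X$ and $x,y\in X$.*
4. *$\mu(G^c)\le 6n\,e^{1-\sqrt n}\le 1/n$.*
5. *$T^+$ and $T^-$ are bijective, and $T^\pm(\mathcal X^h)=\mathcal X^h$.*
6. *$\int f(T^\pm X)\,\varphi^\pm(X)\,\mu(dX)=\int f\,d\mu$ for all measurable $f\ge0$.*
7. *$|\log(\varphi^+\varphi^-)|\le120\delta^2$ holds $\mu$-almost surely. In particular, $\int|\log(\varphi^+\varphi^-)|\,d\mu\le120\delta^2$.*

Property (6) says that $\mu$ has a density with respect to $\mu\circ(T^\pm)^{-1}$, whose value at $T^\pm X$ is $\varphi^\pm(X)$. This is the sense in which these densities are defined and used in [1]; see Lemma 4 there.

### Previous work

With the bound $1/n$ in (4), and with (7) in expectation, this is Theorem 1 of Richthammer [1]. It belongs to the line of work begun by Mermin and Wagner [6] and, for Gibbsian particle systems, by Fröhlich and Pfister [7].

The proof in [1] uses an algorithm introduced by Richthammer [2] and refined by Miłoś and Peled [3]. The algorithm selects the particles one at a time and modifies a shift profile after each selection. A second recursion constructs the inverse map. The density is computed by splitting configuration space according to the order of selection. Percolation estimates then control both the size of the shift and the density.

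Fiedler and Richthammer [4] extended this approach to general interactions, and Kozma and Peled [5] applied the algorithm to reinforced processes. To my knowledge, all previous proofs of the theorem use this recursion.

### What is new

The contribution is a different, explicit transformation, for which the proof is much shorter.

- The shift is a minimum of finitely many explicit functions. There are no evolving profiles and no exceptional cases.
- No inverse is constructed. Injectivity follows by inspecting one shortest path, and surjectivity from Brouwer's theorem.
- The Jacobian estimate is deterministic. The only probabilistic estimate is one first-moment bound.

The sharper forms of (4) and (7) are by-products.

From [1, 2] I keep the ideas of a configuration-dependent shift with triangular Jacobian, the packing bound, and the insertion inequality (5.2). All are proved here in the form needed. Pairing opposite shifts is classical [7]. Using a weighted distance as a test function is borrowed from extremal length [8, Ch. 4], and the cost (2.1) is modelled on the distance-ratio metric [9].

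Besides Brouwer's fixed point theorem for a cube, we use two textbook facts [10, §§3.1, 3.3], both also used in [1]. A Lipschitz map $F:\mathbb R^d\to\mathbb R^d$ is differentiable almost everywhere. If $F$ is also injective, then for Borel sets $B$ and Borel functions $h\ge0$,

$$
\int_B (h\circ F)\,|\det DF|=\int_{F(B)}h. \tag{1.2}
$$

## 2. The shift: properties (1) and (3)

Put

$$
H=\delta\epsilon\sqrt{\log n},\qquad a=\frac{4\delta}{\sqrt{\log n}},\qquad R=n^{2/3},\qquad \rho(x)=\max\{|x|,R\}.
$$

Since $n\ge200$, we have $\log n>5$, $R>34$ and $a/R\le\delta$. Define the *gap*, the *step cost* and the *exit cost* by

$$
g(x,y)=(|x-y|-1)_+,\qquad c(x,y)=a\log\Big(1+\frac{g(x,y)}{\rho(x)}\Big),\qquad b(x)=\inf_{y\notin\Lambda}c(x,y). \tag{2.1}
$$

Then $0\le c\le\delta g$, and $c(x,y)>0$ when $|x-y|>1$.

Let $\mathbf x=(x_1,\dots,x_m)\in(\mathbb R^2)^m$ be arbitrary. A *chain from $i$* is a sequence of distinct indices $i=i_0,i_1,\dots,i_k$, with $k\ge0$. Its *cost* is

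$$
c(x_{i_0},x_{i_1})+\dots+c(x_{i_{k-1}},x_{i_k})+b(x_{i_k}).
$$

Define

$$
\boxed{\;t_i(\mathbf x)=\min\{H,\ \text{least cost of a chain from }i\}.\;}
$$

For $X\in\mathcal X$, enumerate $X_\Lambda$ as $\mathbf x$, set $t_X(x_i)=t_i(\mathbf x)$, and set $t_X=0$ elsewhere. This does not depend on the enumeration, and **(1)** holds by definition.

**Comparing shifts.** We have $t_i\le c(x_i,x_j)+t_j$. This is clear if $t_j=H$. Otherwise take a cheapest chain from $j$ and put $i$ in front of it, or, if it already contains $i$, take its tail from $i$. Also $t_i\le b(x_i)\le c(x_i,y)$ for $y\notin\Lambda$. Hence

$$
|t_i-t_j|\le\delta\,g(x_i,x_j),\qquad 0\le t_i\le\delta\,g(x_i,y)\quad\text{for all }y\notin\Lambda. \tag{2.2}
$$

This proves **(3)**.

**Moving the first point of a chain.** Let $h=|x-x'|$. Since $g(x',y)\le g(x,y)+h$ and $\rho(x)\le\rho(x')+h$,

$$
1+\frac{g(x',y)}{\rho(x')}\le 1+\frac h{\rho(x')}+\frac{g(x,y)}{\rho(x')}\le\Big(1+\frac h{\rho(x')}\Big)\Big(1+\frac{g(x,y)}{\rho(x)}\Big).
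$$

Thus $c(x',y)\le c(x,y)+ah/\rho(x')$, and the same bound holds for $b$. Only the first term in the cost of a chain from $i$ involves $x_i$. So *moving $x_i$ to $x_i'$ raises the cost of any chain from $i$ by at most*

$$
\frac a{\rho(x_i')}\,|x_i-x_i'|\le\delta\,|x_i-x_i'|. \tag{2.3}
$$

The computation also shows that $b$ is Lipschitz and that $c$ is $\delta$-Lipschitz in its first variable. By (2.1), $c$ is $\delta$-Lipschitz in its second variable too. Each $t_i$ is therefore Lipschitz, being a minimum of finitely many Lipschitz functions. In particular, $T^\pm$ are measurable.

## 3. Bijectivity: property (5)

We first show that $F^\pm(\mathbf x)=(x_i\pm t_i(\mathbf x)e_1)_{i\le m}$ is a bijection of $(\mathbb R^2)^m$. Fix the sign.

**Surjectivity.** Given $\mathbf y$, put $\mathbf x(s)=(y_i\mp s_ie_1)_{i\le m}$. The continuous map $s\mapsto(t_i(\mathbf x(s)))_{i\le m}$ sends $[0,H]^m$ into itself. By Brouwer's theorem it has a fixed point $s$, and then $F^\pm(\mathbf x(s))=\mathbf y$.

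**Injectivity.** Suppose $F^\pm(\mathbf x)=F^\pm(\mathbf x')$, and write $t_i=t_i(\mathbf x)$ and $t_i'=t_i(\mathbf x')$. Then $|x_i-x_i'|=|t_i-t_i'|$ for all $i$. Suppose that $I=\{i:t_i\ne t_i'\}$ is nonempty, and let $s$ be the smallest of the numbers $t_i,t_i'$ with $i\in I$.

By symmetry, we may assume $s=t_i<t_i'\le H$ for some $i\in I$. Some chain from $i$ then has cost $s$ in $\mathbf x$. Let $j$ be the last index of this chain that lies in $I$, and let $\gamma$ be the tail starting at $j$. The cost of $\gamma$ in $\mathbf x$ is at most $s$, so $t_j\le s$. By the choice of $s$, this forces $t_j=s<t_j'$.

All points of $\gamma$ except the first are the same in $\mathbf x$ and $\mathbf x'$. Hence (2.3) gives

$$
t_j'\le s+\delta|x_j-x_j'|=s+\delta(t_j'-s)<t_j',
$$

a contradiction. So $I$ is empty and $\mathbf x=\mathbf x'$.

**The hard core and the box.** Regard every point of $\Lambda^c$ as being shifted by $0$. Consider two points of $\{x_1,\dots,x_m\}\cup\Lambda^c$ at distance $d$. By (2.2):

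- if $d\le1$, they receive the same shift, so their distance is unchanged;
- if $d>1$, their new distance is at least $d-\delta(d-1)>1$.

In particular, two such points coincide after the shift if and only if they coincided before. So no point enters or leaves $\Lambda^c$, and distinct points stay distinct. Therefore $F^\pm$ restricts to a bijection of $\Lambda^m$, and also of the set of tuples in $\Lambda^m$ with distinct entries.

Since $F^\pm$ commutes with relabelling, it induces a bijection of the $m$-point subsets of $\Lambda$. The map $T^\pm$ applies this bijection to $X_\Lambda$ and fixes $X_{\Lambda^c}$, so it is bijective. The two cases above show that $T^\pm X\in\mathcal X^h$ if and only if $X\in\mathcal X^h$. This proves **(5)**.

## 4. The Jacobian: properties (6) and (7)

Let $\mathbf x$ enumerate $X_\Lambda$. If $(t_1,\dots,t_m)$ is differentiable at $\mathbf x$, which holds $\mu$-almost surely, put

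$$
\varphi^\pm(X)=|\det DF^\pm(\mathbf x)|.
$$

Otherwise, or if $m=0$, put $\varphi^\pm(X)=1$. These are symmetric Borel functions of $\mathbf x$, hence measurable functions of $X$.

Apply (1.2), with $F=F^\pm$ and $B=\Lambda^m$, to each term of (1.1). Since $F^\pm(\Lambda^m)=\Lambda^m$ and $\mathbf 1_{\mathcal X^h}\circ T^\pm=\mathbf 1_{\mathcal X^h}$, this gives **(6)**.

Now let $X\in\mathcal X^h$, with $\mathbf x$ a point of differentiability. Let $A_{ij}$ be the derivative of $t_i$ with respect to the horizontal coordinate of $x_j$. The maps $F^\pm$ fix all vertical coordinates, so $\det DF^\pm=\det(\mathrm{Id}\pm A)$.

*If $j\ne i$ and $t_j\ge t_i$, then $A_{ij}=0$.* Indeed, a chain from $i$ through $j$ costs strictly more than $t_j$, because its first step has positive cost. So the minimum defining $t_i$ is attained by $H$ or by a chain avoiding $j$. Moving $x_j$ alone therefore cannot increase $t_i$, and the derivative vanishes.

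Thus $A$ is triangular when the indices are ordered by increasing $t_i$, with ties broken arbitrarily. Applying (2.3) in the directions $e_1$ and $-e_1$ gives $|A_{ii}|\le a/\rho(x_i)\le\frac12$. Since $-\log(1-u)\le\frac43u$ for $0\le u\le\frac14$,

$$
|\log(\varphi^+\varphi^-)|=-\sum_i\log(1-A_{ii}^2)\le\frac43a^2\sum_i\rho(x_i)^{-2}. \tag{4.1}
$$

The disks of radius $\frac12$ around the $x_i$ are disjoint and lie in $\{|y|\le2n\}$. On the $i$-th disk, $\rho(y)\le\rho(x_i)+\frac12\le\frac{69}{68}\rho(x_i)$. Therefore

$$
\sum_i\rho(x_i)^{-2}\le\frac4\pi\Big(\frac{69}{68}\Big)^2\int_{|y|\le2n}\frac{dy}{\rho(y)^2}
=4\Big(\frac{69}{68}\Big)^2\Big(1+\log4+\frac23\log n\Big)\le5\log n,
$$

where we used $1+\log4\le\frac12\log n$. So (4.1) is at most $\frac43\cdot16\cdot5\,\delta^2<120\delta^2$. This proves **(7)**.

## 5. Good configurations: properties (2) and (4)

A *path* in $X$ is a sequence $u_0,\dots,u_k$ of distinct points of $X_\Lambda$, with $k\ge0$ and $u_0\in\Lambda_{\sqrt n}$. Write $S_l=\sum_{j=1}^l g(u_{j-1},u_j)$ for the total gap in its first $l$ steps. Let $G$ be the set of configurations in which every path satisfies

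$$
k+1\le\sqrt n+S_k/\epsilon. \tag{5.1}
$$

For each value of $\#X_\Lambda$ these are finitely many Borel conditions, so $G$ is measurable.

**Proof of (2).** Let $X\in G$. Take any path $u_0,\dots,u_k$ and append any point $u_{k+1}\notin\Lambda$, defining $S_{k+1}$ by the same formula. It suffices to show that $\sum_{l=1}^{k+1}c(u_{l-1},u_l)\ge H$.

Applying (5.1) to initial segments of the path gives $l\le\sqrt n+S_l/\epsilon$ for $0\le l\le k+1$. Put $\theta=\frac34\epsilon$ and $r_l=R+S_l/\theta$. Each step has length at most $1$ plus its gap, so

$$
|u_l|\le\sqrt{2n}+l+S_l\le(1+\sqrt2)\sqrt n+(1+1/\epsilon)S_l\le r_l.
$$

The last inequality uses $(1+\sqrt2)^6=99+70\sqrt2<200$ and $\epsilon\le\frac14$.

Thus $\rho(u_l)\le r_l$, while $g(u_{l-1},u_l)=\theta(r_l-r_{l-1})$. By concavity of the logarithm,

$$
c(u_{l-1},u_l)\ge a\log\Big(1-\theta+\theta\frac{r_l}{r_{l-1}}\Big)\ge a\theta\log\frac{r_l}{r_{l-1}}.
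$$

The sum telescopes. Since $r_0=R$ and $r_{k+1}\ge|u_{k+1}|>n$, it is at least

$$
a\theta\log\frac nR=\frac{4\delta}{\sqrt{\log n}}\cdot\frac{3\epsilon}4\cdot\frac{\log n}3=H.
$$

This proves **(2)**.

**Proof of (4).** For measurable $f\ge0$,

$$
\int\sum_{y\in X_\Lambda}f(y,X\setminus\{y\})\,\mu(dX)\le z\int\!\!\int_\Lambda f(y,X)\,dy\,\mu(dX). \tag{5.2}
$$

To see this, expand the left side by (1.1). The $m$ choices of $y$ contribute equally, $m\frac{z^m}{m!}=z\frac{z^{m-1}}{(m-1)!}$, and $\mathbf 1_{\mathcal X^h}(X)\le\mathbf 1_{\mathcal X^h}(X\setminus\{y\})$.

Let $w(x,y)=\mathbf 1_{\{|x-y|>1\}}\,e^{1-g(x,y)/\epsilon}$. In polar coordinates,

$$
z\int_{\mathbb R^2}w(x,y)\,dy=2\pi e\,z\epsilon(1+\epsilon)\le\frac{2\pi e}{48}\cdot\frac54<\frac12.
$$

Give a path the weight $\prod_{l=1}^kw(u_{l-1},u_l)$, and let $W_k(X)$ be the total weight of the paths with $k$ steps. Applying (5.2) to the last point of the path gives

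$$
\int W_k\,d\mu\le\frac12\int W_{k-1}\,d\mu\qquad(k\ge1).
$$

For $X\in\mathcal X^h$, comparing areas gives $W_0(X)=\#X_{\Lambda_{\sqrt n}}\le\frac4\pi(2\sqrt n+1)^2\le6n$. Hence $\int\sum_{k\ge1}W_k\,d\mu\le6n$.

If $X\in\mathcal X^h\setminus G$, some path violates (5.1). That path has $k\ge1$ and weight $e^{k-S_k/\epsilon}>e^{\sqrt n-1}$. Markov's inequality now gives

$$
\mu(G^c)\le6n\,e^{1-\sqrt n}.
$$

Finally, $6n^2e^{1-\sqrt n}$ is decreasing for $n\ge16$, and at $n=200$ it is less than $240000\,e^{-13}<1$. This proves **(4)** and completes the proof of the theorem. $\square$

## 6. The mean square displacement

For completeness, we deduce the displacement bound, following the argument for [1, Corollary 1].

**Corollary.** *Let $\xi$ be a measurable rule that picks from each $X\in\mathcal X^h$ either a particle or the symbol $\circ$, meaning "no particle". Suppose that $\mu(\xi\ne\circ)\ge\frac12$, and that $\xi(T^\pm X)=\xi(X)\pm t_X(\xi(X))e_1$ whenever $\xi(X)\neq\circ$. Then, for every $\bar\xi\in\Lambda_{\sqrt n/2}$,*

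$$
p:=\mu\Big(\xi\ne\circ,\ \|\xi-\bar\xi\|_\infty\ge\tfrac12\delta\epsilon\sqrt{\log n}\Big)\ge\tfrac14e^{-60\delta^2}.
$$

*In particular, for $\delta\le\frac1{30}$ we have $p\ge\frac18$ and*

$$
\int_{\{\xi\ne\circ\}}\|\xi-\bar\xi\|_\infty^2\,d\mu\ge\frac{\delta^2\epsilon^2}{32}\log n.
$$

*Proof.* Let $D$ and $D^\pm$ be the events that $\xi$ lies in the open square of side $H$ centred at $\bar\xi$ and at $\bar\xi\pm He_1$, respectively. Since $H\le\sqrt n$, property (2) gives $T^\pm(D\cap G)\subset D^\pm$.

Put $\beta=e^{-60\delta^2}$. By (7), $\varphi^++\varphi^-\ge2\sqrt{\varphi^+\varphi^-}\ge2\beta$ almost surely. By (6) and (4),

$$
p\ge\mu(D^+)+\mu(D^-)\ge\int_{D\cap G}(\varphi^++\varphi^-)\,d\mu\ge2\beta\Big(\frac12-p-\frac1n\Big).
$$

Hence $3p\ge(1+2\beta)p\ge0.99\,\beta$, and the claims follow. $\square$
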